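\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[On multiply warped shrinking solitons]{On multiply warped shrinking gradient Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, once Einstein factors are split off, a complete multiply warped shrinking Ricci soliton on $\R^{p+1}\times N_1\times\dots\times N_m$ is either flat, or asymptotically conical and of universally bounded dimension. For $p,q\geq2$ with $p+q\leq 8$, we show that $\R^{p+1}\times S^q$ carries a complete shrinking soliton crossing the Ricci-flat cone exactly $k$ times, for every $k\geq1$, and that it is unique when $k=1$. This settles the existence part of a question of Angenent and Knopf.
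\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinking gradient Ricci soliton}, or \emph{shrinker}, is a Riemannian manifold $(M,g)$ with a function $f$ such that
\begin{equation}\label{eq:sol}
 Rc(g)+\nabla\nabla f=\lambda g
\end{equation}
for a constant $\lambda>0$. Unless stated otherwise, we scale so that $\lambda=1$.

Let $(N_i,g_i)$, $0\leq i\leq m$, be closed connected manifolds of dimensions $d_i\geq2$ with $Rc(g_i)=(d_i-1)g_i$, where $N_0$ is the unit sphere $S^p$. We call a shrinker on $\R^{p+1}\times N_1\times\dots\times N_m$ \emph{multiply warped} if
\begin{equation}\label{eq:metric}
 g=dr^2+\sum_{i=0}^m a_i(r)^2g_i,\qquad f=f(r).
\end{equation}
It is \emph{asymptotically conical} if each $a_i'$ has a positive limit and the curvature is $O(r^{-2})$ as $r\to\infty$.

The obvious examples are the products of flat $\R^{p+1}$ with the $N_i$. Angenent and Knopf \cite{AK} found infinitely many others on $\R^{p+1}\times S^q$ when $p+q\leq8$. Their construction perturbs a singular Ricci-flat cone, and the restriction on the dimension comes from the linearization at that cone. It leaves open whether examples far from the cone exist in all dimensions. Our first result shows that they do not, however many factors are used.

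\begin{theorem}\label{thm:high}
There is an integer $n_0$ with the following property. Every complete multiply warped shrinker is the Riemannian product of those $N_i$ for which $a_i$ is constant and a multiply warped shrinker $M'$ such that either
\begin{enumerate}
\item $M'$ is flat $\R^{p+1}$, or
\item\label{it:cone} $M'$ is non-flat, asymptotically conical, and $\dim M'\leq n_0$.
\end{enumerate}
Case (\ref{it:cone}) does not occur if every $d_i\geq25$, or if $m=1$, $p\geq25$ and $p+d_1\geq44$.
\end{theorem}

Now let $m=1$ and $q=d_1$. The \emph{crossing number} $k$ of a shrinker is the number of zeros of $(p-1)/a_0^2-(q-1)/a_1^2$, a function which vanishes identically on the Ricci-flat cone. In the remark following their Theorem C, Angenent and Knopf ask whether there is a unique shrinker for each $k$, and note that an answer needs a global analysis of the equations. We prove the following.

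\begin{theorem}\label{thm:low}
Let $m=1$.
\begin{enumerate}
\item\label{it:one} Every complete multiply warped shrinker has finite crossing number $k\geq1$. The only one with $k=1$ is the product of flat $\R^{p+1}$ with $N_1$.
\item\label{it:all} If $p+q\leq8$, then for every $k\geq2$ there is a complete, asymptotically conical, multiply warped shrinker with crossing number $k$.
\end{enumerate}
\end{theorem}

We do not prove uniqueness for $k\geq2$. Nor do we find the best $n_0$: the value given by the proof is computable but very large, the loss being due to factors of small dimension.

The case $m=0$ of Theorem \ref{thm:high} is due to Kotschwar \cite{K1}, who proved that a complete rotationally invariant shrinker on $\R^{p+1}$, $p\geq2$, is flat. We shall use this result. He has also shown that a shrinker asymptotic to the cone over a product of Einstein manifolds is a multiply warped product on the corresponding end \cite{K2}. For a two-dimensional base, Isenberg, Knopf, Ma and \v{S}e\v{s}um \cite{IKMS} proved that the cylinder is the only complete shrinker which is a warped product with fiber $S^2$ over a non-compact surface.

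The oscillation about the cone for $p+q\leq 8$ was discovered by B\"ohm \cite{B1,B2} for Einstein metrics, and was studied for solitons by Dancer, Hall and Wang \cite{DHW}. Theorem \ref{thm:high} has a scalar analogue in the non-existence of non-constant radial blow-up profiles for the semilinear heat equation above the Lepin exponent \cite{Mi}.

To prove Theorem \ref{thm:high}, we first show that completeness forces each non-constant $a_i$ to increase and $f$ to be convex in $r$. From this we deduce that no factor can be the most slowly expanding one for all $r$. A Riccati comparison then shows that in high dimensions the factor which is slowest near $r=0$ must remain so. Theorem \ref{thm:low} follows from the same lemmas and a two-parameter shooting argument.

\section{The soliton condition for multiply warped products}

\subsection{A first-order system}
Put $n=\sum d_i$ and
\begin{gather*}
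 L_i=\frac{a_i'}{a_i},\qquad \rho_i=\frac{d_i-1}{a_i^2},\qquad H=\sum d_iL_i,\qquad \Lambda=\sum d_iL_i^2,\\
 w=f',\qquad \xi=H-w,\qquad \mu=e^{-f}\prod a_i^{d_i}.
\end{gather*}
Thus $\mu'=\xi\mu$ and $H^2\leq n\Lambda$. The Ricci eigenvalues of \eqref{eq:metric} are $-H'-\Lambda$ in the radial direction and $\rho_i-L_i'-HL_i$ along $N_i$. Those of $\nabla\nabla f$ are $w'$ and $wL_i$. Hence, as in \cite{DHW}, equation \eqref{eq:sol} is equivalent to
\begin{equation}\label{eq:sys}
 \rho_i'=-2\rho_iL_i,\qquad L_i'=-\xi L_i+\rho_i-\lambda,\qquad \xi'=-\lambda-\Lambda .
\end{equation}
Define $\cL h=h''+\xi h'+(\lambda-\Lambda)h$. Differentiating \eqref{eq:sys} and the relation $w'=H'+\lambda+\Lambda$ gives
\begin{equation}\label{eq:lin}
 \cL w=0,\qquad \cL L_i=-2(\rho_i-\lambda)L_i=-2(L_i'+\xi L_i)L_i .
\end{equation}
Consequently, for any function $h$, the quantity
\[
 W_i[h]=\mu\left((L_i'+L_i^2)h-L_ih'\right)
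\]
satisfies
\begin{equation}\label{eq:wr}
 W_i[h]'=\mu\left(-L_i\,\cL h+L_i^2(h'-\xi h)\right).
\end{equation}
This will play the role of the Pohozaev-type identity of Giga and Kohn \cite{GK}.

Given $\xi$, all the pairs $(\rho_i,L_i)$ solve the same planar system, which has the constant solution $(\lambda,0)$. By uniqueness, \emph{each of the functions $L_i$ and $L_i-L_j$ either vanishes identically or has only simple zeros in $r>0$.}

\subsection{Smoothness at the origin}
The metric and potential are smooth at $r=0$ when $a_0$ extends to a smooth odd function with $a_0'(0)=1$, and $f,a_1,\dots,a_m$ extend to smooth even functions with $a_i(0)>0$. Local existence is known \cite{Bu}. We include the argument because we also need continuity at $\lambda=0$ and at $\rho_i(0)=0$. Write
\begin{equation}\label{eq:exp}
 L_0=\frac1r+r\ell_0,\quad \rho_0=\frac{p-1}{r^2}+\varrho,\quad \xi=\frac pr+r\eta,\quad L_i=r\ell_i\ \ (i\geq1),
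\end{equation}
and let $X=(\ell_0,\varrho,\eta,\rho_1,\ell_1,\dots,\rho_m,\ell_m)$.

\begin{lemma}\label{lem:local}
For all $s_1,\dots,s_m\geq0$, $c\in\R$ and $\lambda\geq0$, there is a unique solution of \eqref{eq:sys} with $X$ smooth at $0$, $\rho_i(0)=s_i$ and $w'(0)=c$. It satisfies $\ell_i(0)=(s_i-\lambda)/(p+1)$ for $i\geq1$. The function $X$ is even and analytic, and depends continuously on the parameters, uniformly on each interval $[0,R]$ of existence. If $s_i=s_j$ then $L_i\equiv L_j$, and if $c=0$ then $w\equiv0$.
\end{lemma}

\begin{proof}
Up to terms $r^2Q(X)$ with $Q$ quadratic, the system reads
\begin{gather*}
 r\ell_0'=-(p+1)\ell_0+\varrho-\eta-\lambda,\qquad r\varrho'=-2(p-1)\ell_0-2\varrho,\\
 r\eta'=-2p\ell_0-\eta-\lambda,\qquad r\rho_i'=0,\qquad r\ell_i'=-(p+1)\ell_i+\rho_i-\lambda .
\end{gather*}
The zeros $X_0$ of these right-hand sides are parametrized by the $s_i$ and $\ell_0$. Since $c=3p\ell_0+\lambda+\sum_{i\geq1}d_i\ell_i$, we may use $c$ in place of $\ell_0$.

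The linear part $\mathbf A$ has one block with eigenvalues $0,-3,-p-1$ and $m$ blocks with eigenvalues $0,-p-1$. So $(r/t)^{\mathbf A}$ is bounded for $0<t\leq r$, and the problem is equivalent to
\[
 X(r)=X_0+\int_0^r(r/t)^{\mathbf A}\,Q(X(t))\,t\,dt .
\]
For small $|r|$ this is a contraction, both among continuous functions and among even holomorphic ones, locally uniformly in the parameters. It preserves the conditions $\rho_i=\rho_j$, $\ell_i=\ell_j$. Finally, the indicial roots of $\cL$ at $0$ are $1$ and $-p$, which gives the last claim.
\end{proof}

When all $s_i>0$, this solution defines a smooth soliton near $r=0$. We note also that
\begin{equation}\label{eq:scale}
 \bigl(\epsilon^2\rho_i(\epsilon r),\ \epsilon L_i(\epsilon r),\ \epsilon\xi(\epsilon r)\bigr)
\end{equation}
is the solution with parameters $\epsilon^2(s_i,c,\lambda)$.

\subsection{Two examples}
Let $m=1$, and put $\varphi=\frac12\log(\rho_1/\rho_0)$ and $\psi=L_0-L_1$. Then
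\begin{equation}\label{eq:osc}
 \varphi'=\psi,\qquad (\mu\psi)'=\mu(\rho_0-\rho_1).
\end{equation}

\begin{example}[The cylinder]\label{ex:cyl}
The parameters $(s_1,c,\lambda)=(1,1,1)$ give $a_0=w=r$ and $\rho_1\equiv1$. The crossing number is $1$.
\end{example}

\begin{example}[B\"ohm's Ricci-flat metric \cite{B1,B2}]\label{ex:bohm}
The solution with parameters $(1,0,0)$ exists for all $r>0$ and has $L_0,L_1,\xi>0$. If $n\leq8$, then $\psi$ has infinitely many zeros.

We recall the reason. Here $(\mu L_i)'=\mu\rho_i$ and $\xi=H$, so $L_i>0$ and $L_i'\leq\rho_i$. This gives global existence. Put $V=\mu^{1/n}$ and $b=V\xi$. Then $b'=V(H^2/n-\Lambda)\leq0$ and $V'=b/n$, so the time $t$ defined by $dt=dr/V$ tends to infinity. For a constant $C>0$, equation \eqref{eq:osc} and the relation $w'=0$ become
\begin{align*}
 \ddot\varphi+\tfrac{n-1}{n}\,b\,\dot\varphi&=C\bigl(e^{-2q\varphi/n}-e^{2p\varphi/n}\bigr),\\
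 \tfrac{n-1}{n}\,b^2&=\tfrac{pq}{n}\dot\varphi^2+C\bigl(pe^{-2q\varphi/n}+qe^{2p\varphi/n}\bigr).
\end{align*}
This is a damped oscillator in a proper convex potential, so $(\varphi,\dot\varphi)\to(0,0)$. Up to a positive factor, the eigenvalues at this point are the roots of $x^2+(n-1)x+2(n-1)$. They are non-real for $n\leq8$.
\end{example}

\section{Proof of Theorem \ref{thm:high}}

In this section $\lambda=1$, and we consider a complete multiply warped shrinker, so that \eqref{eq:sys} holds on $(0,\infty)$. Since $\xi'\leq-1$, the function $\xi$ has a unique zero $r_0$, and $|\xi|\geq|r-r_0|$. In particular, $\mu$ decays at least like a Gaussian, and
\begin{equation}\label{eq:super}
 \cL|r-r_0|=-|\xi|+(1-\Lambda)|r-r_0|\leq0\qquad(r\neq r_0).
\end{equation}
Inequality \eqref{eq:super} is a form of the spectral comparison between uniformly log-concave weights and the Gaussian (cf.\ \cite{M}).

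\subsection{Consequences of completeness}

\begin{lemma}\label{lem:int}
We have $\int_{r_0}^\infty\Lambda\,dr<\infty$ and $|\xi|+|w|=O(r)$ at infinity. Moreover $-\xi L_i<1$ on $[r_0,\infty)$.
\end{lemma}

\begin{proof}
On a complete shrinker the scalar curvature $\mathrm{scal}$ is non-negative \cite{C}, and $\mathrm{scal}+|\nabla f|^2=2f$ after a constant is added to $f$ \cite{H}. Hence $|w|\leq r+C$ for some $C$. The function $z=-\xi-r-C$ satisfies $z\leq-H\leq\sqrt{n\Lambda}$ and $z'=\Lambda$. If it were ever positive, then $z'\geq z^2/n$ would force blow-up at finite $r$. So $z\leq0$, which proves the first two claims.

Suppose $-\xi L_i\geq1$ at some $r\geq r_0$. Then $L_i>0$ and $L_i'\geq\rho_i>0$ there. As $-\xi$ increases, these inequalities persist, contradicting the integrability of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:pos}
For each $i$, either $L_i\equiv0$ or $L_i>0$ on $(0,\infty)$.
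\end{lemma}

\begin{proof}
We drop the index and assume $L\not\equiv0$.

First, $L$ is not negative for all large $r$. If it were, $\rho$ would be increasing there, and $v=-L$ would satisfy $(\mu v)'=\mu(1-\rho)$. If $\rho\leq1$ for all large $r$, then $v$ eventually increases, contrary to Lemma \ref{lem:int}. Otherwise $\rho>1$ eventually, and since $|\xi|=O(r)$,
\[
 v(r)\geq\frac{\rho(r)-1}{\mu(r)}\int_r^\infty\mu\geq\frac{\rho(r)-1}{Cr}.
\]
Then $\rho'\geq2\rho(\rho-1)/(Cr)$, and $\rho$ blows up at finite $r$.

Next, suppose $(r_1,r_2)$ is a component of $\{L>0\}$ with $r_0\leq r_1<r_2\leq\infty$. By \eqref{eq:wr} and \eqref{eq:super}, $W[r-r_0]$ is strictly increasing on it. But this function is non-negative at $r_1$, and is negative at $r_2$ if $r_2<\infty$. If $r_2=\infty$ it tends to zero, because $L$, $\rho$ and $L'$ are then bounded by Lemma \ref{lem:int}. So there is no such component. As the zeros of $L$ are simple, $L>0$ on $[r_0,\infty)$.

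Finally, suppose $(r_1,r_2)$ is a component of $\{L<0\}$, so that $0\leq r_1<r_2<r_0$. On it $W[r_0-r]$ is strictly decreasing. It is non-positive at $r_1$ and positive at $r_2$, which is again impossible.
\end{proof}

If $L_i\equiv0$, then $\rho_i\equiv1$ and $N_i$ splits off as an Einstein factor. The remaining functions still solve \eqref{eq:sys}. We may therefore assume for the rest of this section that the shrinker is \emph{reduced}, meaning that all $L_i>0$.

Then $L_i$, $\rho_i$, $L_i'$ and $w'$ are bounded at infinity, while $a_i=O(r)$ and $-\xi\leq w=O(r)$. All boundary terms at infinity which carry a factor $\mu$ will therefore vanish.

\begin{lemma}\label{lem:convex}
On $(0,\infty)$ we have $w>0$, and $\sigma=w'/w$ satisfies
\[
 L_i'<\sigma L_i\qquad\text{and}\qquad\sigma>0 .
\]
Moreover $c>0$, and $\rho_i<1$ for large $r$.
\end{lemma}

\begin{proof}
On $[r_0,\infty)$ we have $w=H-\xi>0$. If $w$ had a zero in $(0,r_0)$, then $\{w\neq0\}$ would have a component $(r_1,r_2)$ with $r_2<r_0$. Put $y=|w|$ there and $h=r_0-r$. The function $\mu(y'h-yh')$ has derivative $-\mu y\cL h\geq0$, yet it is non-negative at $r_1$ and negative at $r_2$. So $w>0$, and $c>0$ by Lemma \ref{lem:local}.

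By \eqref{eq:lin},
\[
 \bigl(\mu(L_i'w-L_iw')\bigr)'=-2\mu(\rho_i-1)L_iw .
\]
The function being differentiated vanishes at infinity, and also at $0$ since $p\geq2$. As $\rho_i$ is strictly decreasing, $\rho_i-1$ must change sign exactly once, from positive to negative. The function is therefore negative, that is, $L_i'<\sigma L_i$.

In particular $\Lambda'<0$ wherever $\sigma\leq0$. Now $(\mu w')'=\mu(\Lambda-1)w$, so $\Lambda\leq1$ at a first zero of $w'$. Beyond that point the inequalities $\Lambda<1$ and $w'<0$ would persist, and $\mu w'$ would be negative and decreasing. This contradicts $\mu w'\to0$.
\end{proof}

\begin{lemma}\label{lem:cone}
A complete reduced shrinker is asymptotically conical.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:int}, $\Lambda=O(r^{-2})$. Thus $-\xi=x+O(x^{-1})$, where $x=r+\mathrm{const}$, and so $\mu^{-1}\int_r^\infty\mu=x^{-1}+O(x^{-3})$. We also have
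\[
 L_i=\mu^{-1}\int_r^\infty\mu(1-\rho_i).
\]
Since $\rho_i$ decreases and is eventually less than $1$, this gives $L_i\geq\epsilon/x$ for some $\epsilon\in(0,1)$ and large $x$. Hence $\rho_i=O(x^{-2\epsilon})$. Substituting back, $L_i=x^{-1}+O(x^{-1-2\epsilon})$, so $a_i/x$ and $a_i'$ have a common positive limit. Then $\rho_i=O(x^{-2})$, $L_i=x^{-1}+O(x^{-3})$, and $L_i'=O(x^{-2})$ by \eqref{eq:sys}. The curvature bound follows.
\end{proof}

\begin{lemma}\label{lem:late}
Suppose $L_i\not\equiv L_j$. On a complete reduced shrinker, $L_i-L_j$ has no zero in $[r_0,\infty)$. On any solution from Lemma \ref{lem:local} with $\lambda=1$, complete or not, it has at most one zero in an interval where $\xi\leq0$ and $L_i,L_j>0$.
\end{lemma}

\begin{proof}
If either claim fails, then after possibly exchanging $i$ and $j$, the function $\psi=L_i-L_j$ is positive on an interval $(r_1,r_2)$ with $r_1\geq r_0$ and vanishes at its finite endpoints. Here $r_2=\infty$ is needed only in the complete case. With $h=r-r_0$, \eqref{eq:wr} gives
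\[
 \bigl(W_i[h]-W_j[h]\bigr)'=\mu\psi\bigl(-\cL h+(L_i+L_j)(1-\xi h)\bigr)>0 .
\]
But $W_i[h]-W_j[h]$ equals $\mu\psi'h$ at a zero of $\psi$. So it is non-negative at $r_1$ and non-positive at $r_2$.
\end{proof}

\subsection{No factor is always the slowest}
The next proof pairs a non-negative quantity with a second Wronskian, in the manner of Huisken's classification of mean convex self-shrinkers \cite{Hu}. The first identity in \eqref{eq:UN} extends to several factors Kotschwar's second-order equation for the derivative of the warping function \cite{K1}.

\begin{proposition}\label{prop:rigid}
On a complete reduced shrinker, there is no $j\geq1$ such that $L_j\leq L_i$ on $(0,\infty)$ for all $i$.
\end{proposition}

\begin{proof}
Suppose there is. Write $L=L_j$ and $a=a_j$, and put
\[
 K=\Lambda-L^2-\rho_j,\qquad U=\frac{\mu}{a}(L'+L^2),\qquad D=\mu aw(\sigma-L).
\]
Both $U$ and $D$ vanish at $0$ and at infinity. From \eqref{eq:sys} and \eqref{eq:lin},
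\begin{equation}\label{eq:UN}
 U'=\frac{\mu L}{a}K,\qquad D'=\mu awK .
\end{equation}
Using $H'=w'-1-\Lambda$ and $\rho_j-L'=1+\xi L$, and then Lemma \ref{lem:convex}, we find
\begin{align*}
 \tfrac12K'&=L(w'-wL)+\sum_id_i(L_i-L)(L_i'-LL_i)\\
 &\leq(\sigma-L)\Bigl(wL+\sum_id_i(L_i-L)L_i\Bigr).
\end{align*}
At a negative minimum of $D$ we would have $K=0$ and $D''=\mu awK'<0$. Hence $D\geq0$.

By Lemma \ref{lem:convex}, $G=L/(a^2w)$ is positive and bounded, with $G'<0$. By \eqref{eq:UN}, $(U-DG)'=-DG'\geq0$. Since $U-DG$ vanishes at both ends, $D\equiv0$, and so $K\equiv0$. But $K\sim p/r^2$ as $r\to0$, because $j\geq1$.
\end{proof}

\subsection{A Riccati comparison}
Let $m\geq1$ and choose $j\geq1$ with $s_j$ smallest. By Lemma \ref{lem:local}, each other $L_i$ either equals $L_j$ identically or exceeds it for small $r>0$. By Proposition \ref{prop:rigid}, there is a first $r_1>0$ at which some $L_i$ of the second kind meets $L_j$. By Lemma \ref{lem:late}, $r_1<r_0$.

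Fix this $i$ and write $A=L_i$, $B=L_j$. On $(0,r_1)$ we have
\begin{equation}\label{eq:order}
 A>B>0,\qquad \xi>0,\qquad\sigma>0,\qquad \Lambda\geq d_iA^2+(n-d_i)B^2 .
\end{equation}
On this interval define
\[
 \omega=\frac{\rho_i-\rho_j}{A-B}+2B=\xi+\frac{(A-B)'}{A-B}+2B .
\]
Then $\omega\to-\infty$ as $r\to r_1$. As $r\to0$, $r\omega$ tends to $p-1$ if $i=0$ and to $p+1$ otherwise, while $r\xi\to p$ and $r\sigma\to1$. By \eqref{eq:sys} and \eqref{eq:lin},
\begin{align}
 \omega'&=-\omega^2+(\xi-2A+4B)\omega-4\xi B+4B(A-B)-2,\notag\\
 \sigma'&=-\sigma^2-\xi\sigma+\Lambda-1.\label{eq:sigma}
\end{align}

Let $u=1/(r_0-r)$, so that $u'=u^2$ and $\xi u\geq1$. For constants $\alpha,\gamma,\kappa$ set
\[
 E=\omega-\alpha\xi-\gamma\sigma+\kappa u .
\]
If $\alpha p+\gamma<p-1$, then $E$ is initially positive and has a first zero $r_*\in(0,r_1)$. At that point,
\begin{equation}\label{eq:barrier}
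\begin{split}
 0\geq E'={}&\alpha(1-\alpha)\xi^2+2\gamma(1-\alpha)\xi\sigma+\gamma(1-\gamma)\sigma^2\\
 &+\kappa(1-\kappa)u^2+\kappa(2\alpha-1)\xi u+2\kappa\gamma\sigma u\\
 &+(4B-2A)(\alpha\xi+\gamma\sigma-\kappa u)-4\xi B+4B(A-B)\\
 &+(\alpha-\gamma)\Lambda-(2-\alpha-\gamma).
\end{split}
\end{equation}

\begin{lemma}\label{lem:big}
The inequalities $p\geq25$, $d_i\geq25$ and $n\geq44$ cannot all hold.
\end{lemma}

\begin{proof}
Suppose they do. Take $(\alpha,\gamma,\kappa)=(\frac9{10},\frac12,\frac34)$, which is allowed since $p>15$. Then $\kappa(2\alpha-1)=2-\alpha-\gamma$, so the term in $\xi u$ dominates the constant in \eqref{eq:barrier}. Using \eqref{eq:order} and completing squares,
\begin{align*}
 E'&\geq\Bigl(\tfrac9{100}\xi^2-\xi\bigl(\tfrac95A+\tfrac25B\bigr)\Bigr)+\bigl(\tfrac14\sigma^2-\sigma A\bigr)+\bigl(\tfrac3{16}u^2-\tfrac32uB\bigr)\\
 &\qquad+4B(A-B)+\tfrac25\Lambda\\
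 &\geq-\bigl(3A+\tfrac23B\bigr)^2-A^2-3B^2+4B(A-B)+\tfrac25\Lambda\\
 &=\tfrac25\Lambda-10A^2-\tfrac{67}9B^2 .
\end{align*}
This is positive because $\Lambda\geq25A^2+19B^2$, a contradiction.
\end{proof}

When some factors are small, a weaker barrier still shows that $r_1$ lies at bounded distance from $r_0$. In the rest of this section, $C$ denotes absolute constants.

\begin{lemma}\label{lem:core}
If $n\geq80000$, then $r_0-r_1\leq8$, and on $[r_1,r_0]$ we have $0\leq\xi,\sigma\leq15$ and $B\leq C/\sqrt n$.
\end{lemma}

\begin{proof}
Take $(\alpha,\gamma,\kappa)=(\frac14,\frac1{40},0)$, which is allowed for every $p\geq2$. At $r_*$ we have $\omega=\xi/4+\sigma/40>0$. Since $\Lambda\geq2A^2$ and $\Lambda\geq nB^2$,
\[
 2A\omega\leq\tfrac15\Lambda+\tfrac52\omega^2,\qquad 4\xi B\leq\tfrac1{100}\xi^2+400B^2\leq\tfrac1{100}\xi^2+\tfrac1{200}\Lambda .
\]
Thus \eqref{eq:barrier} gives
\begin{align*}
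 0&\geq\bigl(\tfrac3{16}-\tfrac5{32}-\tfrac1{100}\bigr)\xi^2+\bigl(\tfrac3{80}-\tfrac1{32}\bigr)\xi\sigma+\bigl(\tfrac{39}{1600}-\tfrac1{640}\bigr)\sigma^2+\tfrac1{50}\Lambda-2\\
 &\geq\tfrac1{50}(\xi^2+\sigma^2+\Lambda)-2 .
\end{align*}
So $\xi+\sigma\leq15$ and $B\leq10/\sqrt n$ at $r_*$.

On $[r_*,r_0]$, both $\xi$ and $\sigma$ are non-negative, and by \eqref{eq:sigma}
\[
 (\xi+\sigma)'=-2-\sigma(\xi+\sigma)\leq-2 .
\]
This bounds $\xi$, $\sigma$ and the length of the interval. The bound on $B$ follows from $B'<\sigma B$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Split off the constant factors, and apply the above to the reduced shrinker $M'$. If $m=0$ for $M'$, it is flat by \cite{K1}. Suppose $m\geq1$. Then $M'$ is non-flat, since $N_1$ is totally geodesic at $r=0$, and it is asymptotically conical by Lemma \ref{lem:cone}. Lemma \ref{lem:big} gives the last sentence of the theorem. It remains to reach a contradiction when $n=\dim M'-1$ is large.

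The zero $r_1$ of $A-B$ is simple. Let $(r_1,r_2)$, $r_2\leq\infty$, be the maximal interval on which $B>A$, and put
\[
 S=A+B,\qquad P=\mu w(B-A),\qquad W=W_j[w]-W_i[w].
\]
By \eqref{eq:lin} and \eqref{eq:wr},
\begin{equation}\label{eq:PW}
 P'=W+(\xi+2\sigma-S)P,\qquad W'=S(\sigma-\xi)P .
\end{equation}
We have $P(r_1)=0$ and $W(r_1)>0$. At the other end, $W(r_2)<0$ if $r_2<\infty$, and $W\to0$ if $r_2=\infty$.

By Lemma \ref{lem:core}, the interval $[r_1,\min(r_0,r_2)]$ has length at most $8$. On it $S\leq2B\leq C/\sqrt n$, and the coefficients of \eqref{eq:PW} are bounded by $C$. Gronwall's inequality gives $P\leq CW(r_1)$ there, and hence
\[
 W\geq\bigl(1-C/\sqrt n\bigr)W(r_1).
\]
This is positive once $n$ exceeds an absolute constant. If $r_2>r_0$, then $W$ increases on $(r_0,r_2)$, where $\sigma>0>\xi$. In either case this contradicts the behavior of $W$ at $r_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}

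From now on $m=1$, $s=s_1$ and $\psi=L_0-L_1$.

\subsection{The case of one crossing}

\begin{proof}[Proof of Claim (\ref{it:one}) of Theorem \ref{thm:low}]
If $a_1$ is constant, the shrinker is that of Example \ref{ex:cyl}, by \cite{K1}. Otherwise it is reduced. The zeros of $\psi$ are then simple, avoid a neighborhood of $0$, and lie in $(0,r_0)$ by Lemma \ref{lem:late}. So their number $\nu$ is finite, and $\nu\geq1$ by Proposition \ref{prop:rigid}.

The function $\mu\psi$ vanishes at $0$ and at infinity. By \eqref{eq:osc} and Rolle's theorem, each component of $\{\psi\neq0\}$ contains a zero of $\varphi$. It contains only one, as $\varphi$ is strictly monotone there. Hence
\begin{equation}\label{eq:count}
 k=\nu+1\geq2,
\end{equation}
which proves the claim.
\end{proof}

\subsection{The shooting problem}
For $(s,c)\in(1,\infty)\times[0,\infty)$, consider the solution of Lemma \ref{lem:local} with $\lambda=1$. Let $(0,\tau)$ be the maximal interval on which it exists and satisfies
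\[
 L_i>0\quad\text{and}\quad-\xi L_i<1\qquad(i=0,1).
\]
On this interval $\rho_i$ decreases and $L_i'<\rho_i$, so the solution continues past $\tau$ if $\tau<\infty$. If $\tau=\infty$, it defines a complete reduced shrinker.

When $\tau<\infty$, we say that $L_i$ \emph{exits low} if $L_i(\tau)=0$, and \emph{exits high} if $-\xi L_i=1$ at $\tau$. Both exits are transversal. In the first case the zero is simple, and in the second $(-\xi L_i)'=(1+\Lambda)L_i-\xi\rho_i>0$. Therefore $\tau$ is a continuous function of $(s,c)$ with values in $(0,\infty]$, and the sets
\[
 \mathcal D=\{\tau<\infty,\ \text{no exit is high}\},\qquad \mathcal U=\{\tau<\infty,\ \text{no exit is low}\}
\]
are disjoint and relatively open. Let $\mathcal Z$ be the complement of their union, and let $\nu(s,c)$ be the number of zeros of $\psi$ in $(0,\tau)$.

\begin{lemma}\label{lem:jump}
Let $z\in\mathcal Z$. If $\tau(z)<\infty$, then $\nu$ is constant near $z$. If $\tau(z)=\infty$, then near $z$ it takes only the values $\nu(z)$ and $\nu(z)+1$.
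\end{lemma}

\begin{proof}
The zeros of $\psi$ are simple and, locally uniformly in the parameters, bounded away from $r=0$. If $\tau(z)<\infty$, one of the $L_i$ exits low and the other high. So $\psi(\tau)\neq0$, and the first claim follows.

If $\tau(z)=\infty$, fix $R>r_0$. By Lemma \ref{lem:late}, all zeros of $\psi$ lie in $(0,R)$. Nearby solutions therefore have $\tau>R$, $\xi(R)<0$, and exactly $\nu(z)$ zeros in $(0,R]$. By the same lemma they have at most one more.
\end{proof}

\begin{lemma}\label{lem:sides}
\begin{enumerate}
\item\label{it:bottom} If $c=0$, then $(s,c)\in\mathcal D$.
\item\label{it:top} A sequence with $c\to\infty$ and $s/c$ bounded eventually lies in $\mathcal U$.
\item\label{it:left} Along a sequence in $\mathcal Z$ with $s\to1$, eventually $\nu\leq1$.
\item\label{it:right} If $n\leq8$, then $\nu\to\infty$ along every sequence in $\mathcal Z$ with $s\to\infty$.
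\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:bottom}) Here $w\equiv0$, so $\xi=H>0$ on $(0,\tau)$. Since $\xi'\leq-1$, $\tau$ is finite. As $\xi(\tau)\geq0$, no exit is high.

In the remaining parts we may pass to subsequences freely.

(\ref{it:top}) Rescale by \eqref{eq:scale} to the parameters $(\tilde s,1,\lambda)=(s/c,1,1/c)$, and assume that they converge to $(s_*,1,0)$. The limit solution satisfies $(\mu L_i)'=\mu\rho_i$ and $(\mu w')'=\mu\Lambda w$. So $L_0>0$, $L_1\geq0$, and $w$ is positive and increasing.

We claim that $\xi$ becomes negative on the limit solution. If not, then $L_i'\leq\rho_i$ gives global existence, and $\xi'=-\Lambda$ gives $\int_1^\infty\Lambda<\infty$. This contradicts $\sqrt{n\Lambda}\geq H\geq w$. So $\xi(R)<0$ for some $R$. Far along the sequence, the rescaled solutions thus have $L_0>0$ on $(0,R]$ and $-\xi L_0>\lambda$ at $R$.

It remains to check that they have $L_1>0$ on $(0,R]$. If $s_*>0$, this follows from the convergence of $\ell_1$. Suppose $s_*=0$. By \eqref{eq:exp}, $\mu^{-1}\int_0^r\mu$ has a uniform bound $C$ on $(0,R]$. As long as $\rho_1>\lambda$, we have $0<L_1\leq C(\tilde s-\lambda)$, and so
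\[
 \rho_1-\lambda\geq(1-2CR\tilde s)(\tilde s-\lambda).
\]
For small $\tilde s$, it follows that $\rho_1>\lambda$ and $L_1>0$ throughout $(0,R]$.

(\ref{it:left}) By (\ref{it:top}), $c$ is bounded, and we may assume it converges. The limit solution has $L_1\equiv0$. It continues to exist while $L_0$ and $\xi$ are positive, so there is a first $R$ at which one of them vanishes.

If $L_0(R)=0$, then $L_0$ becomes negative just after $R$, while $-\xi L_i<1/2$ up to that time. The sequence would then eventually lie in $\mathcal D$. Hence there is $R'>R$ with $\xi(R')<0$ and $L_0>0$ on $(0,R']$. Far along the sequence, $\psi>0$ on $(0,R']$ and $\xi(R')<0$. Lemma \ref{lem:late} now gives $\nu\leq1$.

(\ref{it:right}) By (\ref{it:top}), $c/s\to0$. The rescaled solutions with parameters $(1,c/s,1/s)$ converge to Example \ref{ex:bohm}. On any fixed interval $(0,R]$, they eventually satisfy $L_0,L_1,\xi>0$ and so do not exit. Since $\psi$ has infinitely many simple zeros in the limit, $\nu\to\infty$.
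\end{proof}

\subsection{Existence for every crossing number}

\begin{proof}[Proof of Claim (\ref{it:all}) of Theorem \ref{thm:low}]
Fix $k\geq2$. By \eqref{eq:count} and Lemma \ref{lem:cone}, it suffices to find parameters with $\tau=\infty$ and $\nu=k-1$. Suppose there are none. By Lemma \ref{lem:jump}, the sets
\[
 \mathcal Z_-=\mathcal Z\cap\{\nu\leq k-1\},\qquad \mathcal Z_+=\mathcal Z\cap\{\nu\geq k\}
\]
are then both open in $\mathcal Z$, and hence both closed.

Use Lemma \ref{lem:sides} to choose $s_->1$ close to $1$, then $s_+$ large, and then $c_+$ large, so that the rectangle $\mathcal R=[s_-,s_+]\times[0,c_+]$ has the following properties. Its bottom side lies in $\mathcal D$, its top side lies in $\mathcal U$, its left side misses $\mathcal Z_+$, and its right side misses $\mathcal Z_-$.

By Urysohn's lemma, there is a continuous function $F_1$ on $\mathcal R$ equal to $-1$ on the left side and on $\mathcal Z_-\cap\mathcal R$, and equal to $1$ on the right side and on $\mathcal Z_+\cap\mathcal R$. The function
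\[
 F_2=\operatorname{dist}(\,\cdot\,,\mathcal R\setminus\mathcal U)-\operatorname{dist}(\,\cdot\,,\mathcal R\setminus\mathcal D)
\]
is negative on the bottom side, positive on the top side, and vanishes exactly on $\mathcal Z\cap\mathcal R$. By the Poincar\'e--Miranda theorem, $F_1$ and $F_2$ have a common zero. This is impossible, since $F_1=\pm1$ on $\mathcal Z\cap\mathcal R$.
\end{proof}

\end{document}
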